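\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}

\title{\textbf{A Brownian stopping game with a finite horizon and no Markov equilibrium.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{BKP}, a perpetual zero-sum stopping game modelling a convertible bond was solved for spectrally positive L\'evy processes. We ask whether games with the same second-mover advantage have Markovian equilibria when they are not zero-sum and may have a maturity. For perpetual games driven by a linear diffusion this was proved in \cite{CS,DGM}. We show that the result does not extend to a finite horizon. There is a two-player game with continuous payoffs, driven by one-dimensional Brownian motion, which has no Markov perfect equilibrium, even in randomized strategies. We then prove that a public signal restores existence, for any number of players and any Hunt process with an absolutely continuous resolvent. No signal is needed in perpetual games driven by a spectrally positive L\'evy process.
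\end{abstract}

\section{Introduction.}

Let $X$ be a conservative Hunt process on a locally compact separable metric space $E$. Write $\p_x$ for its laws, $\mathbb{F}=(\F_t)$ for its augmented natural filtration, $\theta_t$ for its shifts and $U^\alpha$ for its resolvent. The main examples are a L\'evy process $L$ and, for games with a maturity, the pair $(t,L_t)$. Fix a closed set $G\subset E$, possibly empty, and put $\zeta=\inf\{t\ge0:X_t\in G\}$. The game ends at time $\zeta$ at the latest. A maturity $T$ corresponds to $G\supset\{t\ge T\}$.

There are $N\ge2$ players. Given $q_i>0$, bounded Borel functions $h_i$ and bounded continuous functions $g_{ij}$, let
\[
Z^{ij}_t=e^{-q_i(t\wedge\zeta)}g_{ij}(X_{t\wedge\zeta})+\int_0^{t\wedge\zeta}e^{-q_is}h_i(X_s)\,\ud s,\qquad t\in[0,\infty].
\]
Each player $j$ chooses a time $\tau_j$. If $\tau_j$ is the smallest, player $i$ receives $Z^{ij}_{\tau_j}$. Our standing assumption is that it is better to follow than to lead:

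\bigskip
(A): for $j\ne i$, $\ g_{ii}<g_{ij}$ off $G$ and $g_{ii}=g_{ij}$ on $G$.
\bigskip

\noindent Such games are called wars of attrition. Ties before $\zeta$ may be settled by any bounded measurable rule under which player $i$, when she stops together with just one other player $j$, receives at most $Z^{ij}$. We write $\mathcal{J}_i(x;\tau_1,\dots,\tau_N)$ for the expected payoff of player $i$ under $\p_x$.

The convertible bond of Gapeev and K\"uhn \cite{GK} is of this type, with $G=[\log K,\infty)$, $g_{11}=e^x$, $g_{12}=e^x\vee K$ and $g_{2j}=-g_{1j}$. Baurdoux, Kyprianou and Pardo \cite{BKP} found its saddle point for spectrally positive L\'evy processes. Behind such explicit solutions stands the theorem of Ekstr\"om and Peskir \cite{EP}: a zero-sum game of this kind has an equilibrium in which decisions depend only on the current state, whatever the horizon. A tax on coupons, or two different discount rates, already destroys the zero-sum property. One would therefore like a general counterpart of that theorem.

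Nash equilibria exist in great generality \cite{HZ}, but the strategies constructed there are not Markovian. Markovian equilibria were obtained in \cite{CL} when the followers' payoffs are supermartingales. The closest results to ours are those of D\'ecamps, Gensbittel and Mariotti \cite{DGM} and Christensen and Schultz \cite{CS}. They prove that every time-homogeneous war of attrition driven by a linear diffusion has a Markov perfect equilibrium in randomized stopping times, and both propose extending the theory to wider settings. We show that existence fails as soon as the payoffs may depend on time, and we show how to recover it.

\section{Main results.}

A \emph{multiplicative functional} is an adapted, right-continuous, non-increasing process $M$ with values in $[0,1]$ such that $M_{S+t}=M_S\,(M_t\circ\theta_S)$ almost surely for every stopping time $S$. We write $M_{s,t}=M_{t-s}\circ\theta_s$.

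Following \cite{DGM}, a \emph{Markov strategy} is a random time $\tau$ with $\p_x(\tau>t\,|\,\F_\infty)=M_t$ for such an $M$. This includes entrance times, stopping at a state-dependent rate or at a rate driven by local time, and stopping with a state-dependent probability at given dates. A \emph{Markov perfect equilibrium} is a collection of Markov strategies, independent given $X$, such that from no starting point can a player gain by switching to an $\mathbb{F}$-stopping time. By averaging, she cannot gain from a privately randomized stopping time either.

\begin{theorem}\label{T1}
Let $X_t=(t,B_t)$, where $B$ is a standard Brownian motion, and let $G=\{t\ge1\}\cup\{y\notin(0,1)\}$. Take $N=2$, $q_1=q_2=q>0$ and $h_1=h_2=0$, and let each player receive her leader payoff $g_{ii}$ in a tie. There are continuous functions $g_{ij}$, vanishing on $G$ and satisfying (A), for which the game has no Markov perfect equilibrium.
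\end{theorem}

Apart from the dependence on time, this is the setting with absorbing boundaries in which \cite{CS} proves existence.

What the players lack in this example is a coin that they can all see. For a set $I$ of players put $\tau_I=\min_{i\in I}\tau_i$. A \emph{public Markov profile} is a family of multiplicative functionals $(M^I)$ together with, under each $\p_x$, random times $\tau_1,\dots,\tau_N$ such that
\begin{equation}\label{prof}
\p_x\big(\tau_{I_k}>r_k\text{ for }k=1,\dots,l\,\big|\,\F_\infty\big)=\prod_{k=1}^lM^{I_k}_{r_{k-1},r_k}
\end{equation}
whenever $I_1\supset\dots\supset I_l$ and $0=r_0\le r_1<\dots<r_l$. This is the multivariate lack of memory of Marshall and Olkin \cite{MO}, driven by the current state. At time $\tau_j$ it is announced to everyone that player $j$ should stop. The profile is a \emph{public Markov equilibrium} if from no starting point can a player gain by switching to a stopping time of the filtration generated by $X$ and the announcements. Independent Markov strategies are the special case $M^I=\prod_{i\in I}M^{\{i\}}$.

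\begin{theorem}\label{T2}
Suppose that there is a probability measure $m$ with $U^1(x,\cdot)\ll m$ for all $x$. Then every game satisfying (A) has a public Markov equilibrium. Almost surely, no two of its times $\tau_i$ coincide before $\zeta$.
\end{theorem}

The hypothesis holds for $(t,L_t)$ whenever $L$ is a L\'evy process or a diffusion with transition densities, in any dimension. In particular it holds in Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $X$ be a real L\'evy process. Suppose that either $X$ or $-X$ satisfies
\begin{equation}\label{hit}
\lim_{b\downarrow0}\p_0(X_t=b\text{ for some }t\le\delta)=1\qquad\text{for every }\delta>0.
\end{equation}
Then every game satisfying (A) has a Markov perfect equilibrium.
\end{theorem}

The hypothesis holds for every spectrally positive process which is not a subordinator, since such a process enters $(-\infty,0)$ at once and passes downwards continuously. It also holds whenever there is a Gaussian component.

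As an example, take the bond of \cite{BKP} with different coupon streams for the two parties, each affine in $e^x$, and different discount rates $q_i>\max(0,\log\e_0e^{X_1})$. Dynkin's formula absorbs the terms $\pm e^x$ into the running payoffs, which are bounded off $G$. Theorem \ref{T3} then gives an equilibrium.

In discrete time, stationary equilibria of general stochastic games can fail to exist \cite{Le,LM}, and public randomization is a known remedy \cite{HRR,NR}. Those failures need an infinite horizon, whereas ours comes from decision times which accumulate at maturity. We do not know whether Theorem \ref{T1} holds with smooth payoffs. Theorems \ref{T2} and \ref{T3} use bounded data and strict inequality off $G$, so they do not contain the results of \cite{CS,DGM}.

The next section contains two lemmas which are used repeatedly. The three theorems are then proved in order.

\section{Wait and compare}

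The first lemma concerns two players and a state $(t,Y_t)$, where $Y$ is a diffusion, with no discounting and no running payoff. Write $\ell_i$ for the payoff of player $i$ if she leads or ties, and $f_i$ for her payoff if she follows. Suppose that a Markov perfect equilibrium is given, with payoffs $V_i(t,y)$. Let $\tau$ be the calendar time of the first stop. Immediate stopping and multiplicativity give, for $t\le t'$,
\begin{equation}\label{dpp}
V_i\ge\ell_i,\qquad V_i(t,y)=\e_{t,y}[\text{payoff of }i;\,\tau\le t']+\e_{t,y}[V_i(t',Y_{t'});\,\tau>t'].
\end{equation}

\begin{lemma}[Waiting Lemma]\label{wait}
Suppose that $f_i\ge c$ at all times in $[t,t']$, and put $R(s,y)=\e_{s,y}[c\wedge V_i(t',Y_{t'})]$. Then $V_i\ge R$ on $[t,t']$. From any starting point in this time interval, $\ell_i(\tau,Y_\tau)\ge R(\tau,Y_\tau)$ almost surely on $\{\tau_i=\tau\le t'\}$.
\end{lemma}

\begin{proof}
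Suppose that player $i$ waits until $t'$ and then restarts her strategy with a fresh randomization. If her opponent stops by time $t'$, she receives at least $c$, unless she ties at $t'$. In that case she receives $\ell_i(t',Y_{t'})=V_i(t',Y_{t'})$. If he does not stop by time $t'$, her conditional expected payoff is $V_i(t',Y_{t'})$. Hence $V_i\ge R$.

Now let her wait in this way only when her strategy tells her to stop, by time $t'$, at a point where $\ell_i<R$. By the strong Markov property this is a strict improvement, unless the second assertion holds.
\end{proof}

We return to the general setting. Call a random time $S$ \emph{admissible} if $\p_x(S\le t\,|\,\F_\infty)$ is $\F_t$-measurable for all $t$. Jointly with $X$, it then has the law of a stopping time depending on an independent uniform variable.

Random vectors $\tau^n$ in $[0,\infty]^N$ converge \emph{stably} to $\tau$ if $\e_x[F\varphi(\tau^n)]\to\e_x[F\varphi(\tau)]$ for all bounded $\F_\infty$-measurable $F$ and all continuous $\varphi$. The convergence then extends to bounded measurable functions $\varphi(\omega,\cdot)$ which are almost surely continuous at $\tau$; see \cite{JM}.

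We use Meyer's theorem on predictability \cite{CW}. A positive stopping time at which $X$ is continuous is predictable, and one at which $X$ jumps is totally inaccessible. Also, $\mathbb{F}$-martingales do not jump at predictable times. Part (ii) below is a form of Aldous' condition \cite{Al}.

\begin{lemma}\label{ald}
Fix $x$. The suprema over $S$ are taken over admissible times.
\begin{enumerate}
\item[(i)] If $T$ is totally inaccessible, then $\sup_S\p_x(S<T\le S+\delta)\to0$ as $\delta\downarrow0$.
\item[(ii)] $\varpi(\delta):=\sup_S\e_x\big[\max_{i,j}\sup_{r\le\delta}|Z^{ij}_{S+r}-Z^{ij}_S|\big]\to0$ as $\delta\downarrow0$.
\item[(iii)] Let $\tau^n\to\tau$ stably. Suppose that each of these vectors, including $\tau$, has an admissible minimum and almost surely has no tie before $\zeta$. Then $\mathcal{J}_i(x;\tau^n)\to\mathcal{J}_i(x;\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
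(i) The compensator $A$ of $\ind_{\{T\le t\}}$ is continuous and integrable. The probability is at most $\e_x\sup_t(A_{t+\delta}-A_t)$, which tends to zero.

(ii) The process $Z=(Z^{ij})$ is bounded and c\`adl\`ag on $[0,\infty]$, and it jumps only when $X$ does. Let $T_1<T_2<\dots$ be the almost surely finitely many times at which it jumps by more than $\varepsilon$. For small $\delta$, depending on the path, its oscillation is at most $2\varepsilon$ on every interval $[t,t+\delta]$ with no $T_k$ in $(t,t+\delta]$. Choose $l$ with $\p_x(T_l<\infty)\le\varepsilon$ and apply (i) to $T_1,\dots,T_l$.

(iii) Replace $Z^{ij}_t$ by $\delta^{-1}\int_t^{t+\delta}Z^{ij}_r\,\ud r$. This changes each expected payoff by at most $\varpi(\delta)$. The new payoff is a continuous function of the vector of times, except at ties before $\zeta$. So the new expected payoffs converge. Let $\delta\downarrow0$.
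\end{proof}

\section{Proof of Theorem \ref{T1}}

Here is the idea. At dates $t_k\uparrow1$, both players would be content to let a fair coin decide who stops. Independent Markov strategies cannot reproduce this coin exactly. We arrange that the error at $t_{k+1}$ is detected, and that it forces the players to alternate at $t_k$ along a fine pattern in space. The smaller the error, the finer the pattern. Working backwards from maturity, the error is forced to be zero, which is impossible.

\bigskip
{\bf A change of measure:} Let $Y$ be Brownian motion conditioned to stay in $(0,1)$, that is, its Doob transform by $e^{\pi^2t/2}\sin\pi y$. Its invariant law is $\mu(\ud y)=2\sin^2(\pi y)\,\ud y$. Its semigroup $P_t$ has the $\mu$-density
\[
\sum_{n\ge1}e^{-(n^2-1)\pi^2t/2}\,\frac{\sin n\pi y}{\sin\pi y}\,\frac{\sin n\pi z}{\sin\pi z},
\]
which is continuous and strictly positive on $[0,1]^2$. Thus, for each $d>0$:
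\begin{enumerate}
\item[(Y1)] There is $C(d)\ge1$ with $C(d)^{-1}\mu(\varphi)\le P_d\varphi\le C(d)\mu(\varphi)$ for all $\varphi\ge0$.
\item[(Y2)] $P_d$ is injective on $L^\infty(\mu)$, and its images are analytic on $(0,1)$. It maps weak$^*$ convergent sequences to uniformly convergent ones. In particular, the image of the unit ball is compact in $C[0,1]$.
\end{enumerate}

We shall construct bounded continuous functions $\ell_i<f_i$ on $[0,1)\times(0,1)$ which tend to zero uniformly as $t\uparrow1$. Off $G$, let $g_{ii}$ and $g_{ij}$ be $\ell_i$ and $f_i$ multiplied by $e^{(q+\pi^2/2)t}\sin\pi y$. These functions are continuous and satisfy (A).

Up to a positive factor depending only on the starting point, the expected payoffs are those of the undiscounted game for $(t,Y_t)$ with payoffs $\ell_i,f_i$ and terminal payoff zero. It suffices to show that the latter game has no Markov perfect equilibrium.

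\bigskip
{\bf The blocks:} Let $t_k=1-1/k$, and call $[t_k,t_{k+1}]$ block $k$. Put
\[
d_k=\frac{t_{k+1}-t_k}8,\quad C_k=C(d_k),\quad\gamma_k=2^{-11}C_k^{-3},\quad a_1=1,\quad a_{k+1}=\gamma_ka_k,\quad b_k=\frac12\sum_{l>k}a_l.
\]
The amount $b_k+a_kz$ is called $z$ \emph{in the units of block $k$}. An amount $z$ in the units of block $k+1$ is $\gamma_k(z-\frac12)$ in those of block $k$. We describe block $k$ in its own units and omit the index $k$ where possible.

The block consists of eight intervals of length $d$, in the following order:
\begin{center}
window, gap, test $\{2\}$, gap, test $\{1\}$, gap, test $\{1,2\}$, link.
\end{center}
\begin{itemize}
\item In the window, $f_i=1$ and $-4\le\ell_i\le0$. Moreover $\ell_i=0$ at time $t_k$, $\ell_i<0$ afterwards, and $\ell_i=-4$ at the end of the window. The remaining details are given later.
\item In the gaps, $\ell_i=-4$. In the first gap $f_i$ decreases linearly from $1$ to $0$, and in the others $f_i=0$.
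\item In the link, $\ell_i$ increases linearly from $-4$ to $-\gamma/2$. In its first half $f_i$ increases linearly from $0$ to $\gamma/2$, and then it stays constant. These values match those at the start of the next window.
\end{itemize}

{\bf The tests:} For $j\ge1$, let $O_j=(0,y_j)$ satisfy $\mu(O_j)=2^{-j-2}$. Let $K_j\subset O_j$ be a compact interval with $\mu(K_j)=2^{-j-3}$. Consider a test occupying the times $[\alpha,\beta]$, and put $s_j=\alpha+2^{-j}d$.

Choose a decreasing sequence $0<\varepsilon_j\le\gamma2^{-j-1}$ such that
\begin{equation}\label{rem}
\mu\big\{y\in K_j:|P_{\beta-s_j}c(y)|\ge20\varepsilon_j\big\}\ge\mu(K_j)/2
\end{equation}
for all $c=P_{d/2}\varphi$ with $\|\varphi\|_\infty\le1$ and $\|c\|_\infty\ge\gamma2^{-j-1}$. This is possible by (Y2): these functions $c$ form a compact set, and each $P_{\beta-s_j}c$ is a non-zero analytic function.

Next choose $0<\delta_j\le2^{-j-2}d$ so small that
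\begin{equation}\label{thin}
\p_\mu(Y\text{ visits }O_j\text{ by time }\delta_j)\le2\mu(O_j),\qquad\e_y|v(Y_s)-v(y)|\le\varepsilon_j.
\end{equation}
The second inequality is required for all $s\le\delta_j$, $y\in K_j$ and $v=P_{2^{-j-2}d}\varphi$ with $\|\varphi\|_\infty\le1$. These functions $v$ are equicontinuous, so the choice is possible.

Call $[s_j-\delta_j,s_j]$ slot $j$. In test $S$, divide each slot into $|S|$ intervals, one owned by each player in $S$. The default payoffs are $\ell_i=-4$ and $f_i=0$. If player $i$ owns the interval $D$ in slot $j$, we modify them continuously, on a compact subset of the interior of $D\times O_j$, as follows.
\begin{itemize}
\item We raise $\ell_i$, keeping $\ell_i\le-\varepsilon_j$, so that $\ell_i=-\varepsilon_j$ on $\{s\}\times K_j$ for some $s\in D$. We call $s$ her \emph{peak time} in slot $j$.
\item We lower the follower payoff of her opponent, keeping it in $[-1,0]$, so that it equals $-1$ wherever $\ell_i>-4$.
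\end{itemize}
The sets $O_j$ shrink to the boundary, so the payoffs are continuous for $y\in(0,1)$. Everywhere $\ell_i<f_i$.

From now on, suppose that there is a Markov perfect equilibrium, with payoffs $V_i$. Statements that a player does not stop somewhere refer to the first stop, and hold almost surely from every starting point. Let $c_i$ be the function $V_i$ at the start of the link of block $k$, in the units of that block, and put
\[
\eta_k=\max(\|c_1\|_\infty,\|c_2\|_\infty).
\]

\begin{lemma}\label{basic}
The following hold in block $k$.
\begin{enumerate}
\item[(i)] $V_i\ge-1$, and player $i$ does not stop where $\ell_i<-1$. Nobody stops in the link before $t_{k+1}$.
\item[(ii)] $c_1+c_2\le0$ and $0<\eta_k\le\gamma_k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $V_i(t_{k+1},\cdot)\ge-\gamma/2$. Moreover $f_i\ge-1$ in the block and $f_i\ge0$ in the link. Apply the Waiting Lemma with $t'=t_{k+1}$.

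(ii) Start the game in the link before $t_{k+1}$, and use the units of block $k+1$. By the Waiting Lemma, $V_i\ge0$. Nobody stops in the gaps, so a game which outlasts the next window pays each player at most $\gamma_{k+1}/2<1/2$. The sum of the two payoffs is therefore at most $1$. It equals $1$ only if exactly one player stops and does so at time $t_{k+1}$. Changing units gives $c_1+c_2\le0$ and $|c_i|\le\gamma_k/2$.

Suppose that $\eta_k=0$. By (i), (\ref{dpp}) and the injectivity of $P_t$, we have $V_i(t,\cdot)=1/2$ almost everywhere for every $t<t_{k+1}$ in the link. Start the game at the beginning of the link. Then, almost surely, exactly one player stops at time $t_{k+1}$.

Given the path, the players stop by then independently, with $\F_{t_{k+1}}$-measurable probabilities $p_1$ and $p_2$. Thus $p_1(1-p_2)+p_2(1-p_1)=1$, which forces $\{p_1,p_2\}=\{0,1\}$. So the payoff of player $1$ is an $\F_{t_{k+1}}$-measurable variable with values in $\{0,1\}$. Its conditional expectation given $\F_t$ is $V_1(t,Y_t)=1/2$ for every $t<t_{k+1}$. This contradicts martingale convergence, because the filtration of $Y$ is continuous.
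\end{proof}

By (i), a stop during a test is made by the owner of the current interval. It pays her an amount in $[-1,0]$, and it pays her opponent $-1$. The next lemma shows that the three tests turn any error $\eta_k$ into a loss for both players.

\begin{lemma}\label{tests}
There is a non-decreasing function $\psi_k$ with $\psi_k(0+)=0$, which depends neither on the windows nor on the equilibrium, such that at the end of the window of block $k$,
\[
-\psi_k(\eta_k)\le V_i\le-\eta_k,\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
For a test on $[\alpha,\beta]$, let $p(y)$ be the probability of a stop during the test, starting from $(\alpha,y)$. By (\ref{thin}) and the invariance of $\mu$, we have $\mu(p)\le\sum_j2\mu(O_j)=1/2$. Write $\eta=\eta_k$.

\emph{Lower bound.} Suppose that $V_1,V_2\ge-x$ at time $\beta$. Go backwards in time through the intervals of slots $1,2,\dots$. The owner of an interval has follower payoff $0$ there. As long as $\varepsilon_j>x$, the Waiting Lemma shows that she does not stop, and (\ref{dpp}) then preserves the bound $V_1,V_2\ge-x$.

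So stops occur only in slots with $\varepsilon_j\le x$, and $V_i(\alpha,\cdot)\ge-x-p$. By (Y1), at the start of the preceding gap,
\[
V_i\ge-x-2C\sum_{j:\,\varepsilon_j\le x}\mu(O_j).
\]
The right-hand side tends to zero with $x$. Applying this to the three tests in turn defines $\psi_k$.

\emph{Upper bound: test $\{1,2\}$.} Stops in the tests pay at most $0$, so $V_i\le\eta$ throughout the tests. Choose $j\ge1$ with $\gamma2^{-j-1}<\eta\le\gamma2^{-j}$, and put $r=\mu(K_j)/8=2^{-j-6}$. By the choice of $\gamma$,
\begin{equation}\label{small}
\eta\le\frac r{32C^3},\qquad2\varepsilon_j\le\frac r{32C^3}.
\end{equation}
Let $v_i=V_i(s_j,\cdot)$, and let $p'(y)$ be the probability of a stop in $[s_j,\beta]$ starting from $(s_j,y)$. By (\ref{dpp}) and Lemma \ref{basic},
\[
v_1+v_2\le-p',\qquad|v_i-P_{\beta-s_j}c_i|\le2p'.
\]
Put $v_*=-\min(v_1,v_2)$. Then $p'\le2v_*$ and $|v_i|\le v_*$, so $|P_{\beta-s_j}c_i|\le5v_*$.

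Nobody stops in the first half of the link, so (\ref{rem}) applies to the $c_i$ with the larger norm. Hence $v_*\ge4\varepsilon_j$ on at least half of $K_j$. It follows that, for one of the players $i$, we have $v_i\le-4\varepsilon_j$ on a set $K'\subset K_j$ with $\mu(K')\ge\mu(K_j)/4$.

Start at her peak time $s$ in slot $j$, from a point $y\in K'$, and let $p''$ be the probability of a stop by time $s_j$. Nobody stops in $[s_j,s_j+2^{-j-2}d]$, so (\ref{thin}) applies to $v_i$. It gives
\[
-\varepsilon_j\le V_i(s,y)\le(1-p'')v_i(y)+\varepsilon_j\le-4\varepsilon_j(1-p'')+\varepsilon_j.
\]
Thus $p''\ge1/2$. Since $\mu$ is invariant, $\mu(p)\ge\mu(K')/2\ge r$.

Now $V_1+V_2\le-p$ at time $\alpha$. So one of the non-negative functions $\eta-V_i(\alpha,\cdot)$ has $\mu$-mean at least $r/2$. By (Y1) and (\ref{small}), at the end of test $\{1\}$,
\begin{equation}\label{one}
V_i\le\eta-\frac r{2C}\le-\frac r{4C}\quad\text{everywhere, for at least one }i.
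\end{equation}

\emph{Upper bound: the other two tests.} Consider a test with a single owner. Suppose that a player has $V_i\le-x$ everywhere at time $\beta$, where $2\varepsilon_j\le x\le1$. We make two observations.
\begin{enumerate}
\item[(a)] We have $V_i(\alpha,\cdot)\le-x(1-p)$ and $\mu(p)\le1/2$. Hence $V_i\le-x/(2C)$ at the start of the preceding gap.
\item[(b)] Suppose that this player is the owner. At her peak time in slot $j$ we have $V_i\ge-x/2$ on $K_j$. From those points, therefore, the probability of a stop during the test is at least $1/2$. Thus $\mu(p)\ge4r$. Her opponent's value at time $\alpha$ is at most $\eta-p$. At the start of the preceding gap it is at most $\eta-4r/C\le-r/(4C)$.
\end{enumerate}
Apply (a) or (b) to test $\{1\}$, according as $i=2$ or $i=1$ in (\ref{one}). In both cases $V_2\le-r/(8C^2)$ at the end of test $\{2\}$. Now apply both (a) and (b) to test $\{2\}$. At the end of the window, both values are at most $-r/(16C^3)\le-\eta$.
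\end{proof}

{\bf The windows:} For $x>0$ put $\chi(x)=x\wedge\inf\{\eta>0:\psi_k(\eta)\ge x\}$. This function is positive and non-decreasing. The window of block $k$ will depend on an integer $n=n_k\ge16$, to be chosen last.

Define $w$ on $[n,\infty)$ by $w(n)=4$, by
\[
w(l+1)=\min\big\{w(l)/2,\ \chi(w(l)/2)/l\big\}\qquad\text{for integers }l\ge n,
\]
and by linear interpolation. Then $w$ is strictly decreasing, and
\begin{equation}\label{w}
w(u+2)\le\chi(w(u)/2)/u,\qquad W(u):=u\,w\big(n\vee(u-2)\big)\to0\quad\text{as }u\to\infty.
\end{equation}
Choose a continuous function $S:[n,\infty)\to(0,d)$, strictly decreasing to zero, such that
\begin{equation}\label{conf}
\p_y\Big(\sup_{s\le S(u)}|Y_s-y|\ge1/u\Big)\le w(u+2)\qquad\text{for }y\in[2/u,1-2/u].
\end{equation}
At time $t_k+S(u)$ set
\[
\ell_1=\max\big\{-4,\,-w(u)-W(u)(\cos\sqrt u\,y)^-\big\},\qquad
\ell_2=\max\big\{-4,\,-w(u)-W(u)(\cos\sqrt u\,y)^+\big\}.
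\]
Set $\ell_i=0$ at time $t_k$, and $\ell_i=-4$ from time $t_k+S(n)$ to the end of the window. These functions are continuous and have the properties announced earlier.

Let $x_k$ be the supremum of $-V_1$ and $-V_2$ at the end of the window. By Lemmas \ref{basic} and \ref{tests}, we have $0<x_k\le1\wedge\psi_k(\eta_k)$ and
\begin{equation}\label{in}
-x_k\le V_i\le-\chi(x_k)\quad\text{at the end of the window.}
\end{equation}
Define $u_k\ge n_k$ by $w(u_k)=2x_k$.

\begin{lemma}\label{win}
For $k\ge2$ we have $\eta_{k-1}\le\omega_k(u_k)$. Here $\omega_k$ is a non-increasing function, tending to zero at infinity, which depends only on $k$.
\end{lemma}

\begin{proof}
Write $u=u_k$ and $x=x_k$, and measure time from $t_k$. For $j=1,2,3$ put
\[
A^\pm_j=\big\{y\in[j/u,1-j/u]:\ \pm\cos\sqrt u\,y\ge ju^{-1/4}\big\}.
\]
A displacement of less than $1/u$ from $A^+_{j+1}$ stays within $A^+_j$.

By (\ref{in}) and the Waiting Lemma, player $i$ does not stop at points of the window where $\ell_i<-x$. In particular nobody stops in the window from time $S(u)$ on.

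If $u'\in[u,u+2]$ and $y\in A_1^+$, then $\cos\sqrt{u'}\,y\ge u^{-1/4}-u^{-1/2}\ge u^{-1/4}/2$. Also $W(u')\ge u\,w(u)=2ux$. Therefore, at the point $(S(u'),y)$,
\[
\ell_1=-w(u'),\qquad\ell_2\le-2x.
\]
So player $2$ does not stop in $[S(u+2),S(u)]\times A^+_1$.

Start from $(S(u+2),y)$ with $y\in A_2^+$. By (\ref{conf}), player $2$ stops in the window with probability at most $w(u+2)$. By (\ref{w}), $w(u+2)\le\chi(x)/u\le1/u$. Let $p_0$ be the probability that nobody stops in the window. Then (\ref{dpp}) and (\ref{in}) give
\[
-w(u+2)\le V_1(S(u+2),y)\le w(u+2)-\chi(x)\,p_0.
\]
Hence $p_0\le2/u$, and player $1$ stops alone in the window with probability at least $1-3/u$. It follows that $V_2(S(u+2),y)\ge1-6/u$.

The Waiting Lemma, (\ref{conf}) and the bound $V_2\ge-1$ now show that, at the start of the window, $V_2\ge1-8/u$ on $A_3^+$. By symmetry, $V_1\ge1-8/u$ on $A_3^-$ at that time. Elsewhere both values are at least $\ell_i=0$.

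Apply the Waiting Lemma on the second half of the preceding link, where $f_i=1$ in the present units, and apply (\ref{dpp}) on its first half. For the functions $c_i$ of block $k-1$ this gives
\[
c_2\ge\gamma_{k-1}\Big((1-8/u)\,P_{d_{k-1}}\ind_{A_3^+}-\frac12\Big),
\]
and the same bound for $c_1$ with $A_3^-$. As $u\to\infty$, the indicators of $A_3^\pm$ converge weak$^*$ to $1/2$. By (Y2), both lower bounds tend to zero uniformly. Since $c_1+c_2\le0$, they also bound $c_1$ and $c_2$ from above.
\end{proof}

{\bf Conclusion:} Lemma \ref{win} has two consequences for $k\ge2$, valid in every equilibrium.

First, $\eta_{k-1}\le\omega_k(n_k)$, and this bound can be made as small as we please by the choice of $n_k$.

Second, once $n_k$ is fixed, for each $\varepsilon>0$ there is $\varepsilon'>0$ such that $\eta_k\le\varepsilon'$ implies $\eta_{k-1}\le\varepsilon$. Indeed $w(u_k)\le2\psi_k(\eta_k)$, so $u_k$ is large when $\eta_k$ is small. The number $\varepsilon'$ depends neither on the other windows nor on the equilibrium.

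Take $n_1=16$ and choose $n_2,n_3,\dots$ in turn. Given $n_2,\dots,n_{k-1}$, the second consequence provides $\varepsilon>0$ such that $\eta_{k-1}\le\varepsilon$ implies $\eta_1\le1/k$. Choose $n_k$ with $\omega_k(n_k)\le\varepsilon$.

This completes the definition of the game, without reference to any equilibrium. Any Markov perfect equilibrium would satisfy $\eta_1\le1/k$ for every $k$. This contradicts Lemma \ref{basic}(ii). \hfill$\square$

\section{Proof of Theorem \ref{T2}}

We solve the game with stopping rates at most $n$, which is a penalization in the spirit of \cite{BF}, and then let $n\to\infty$.

Replace $m$ by $mU^1$. The hypothesis is preserved, because an excessive function which vanishes $m$-almost everywhere vanishes identically. Now $mP_t\le e^tm$, where $P_t$ denotes the semigroup of $X$. Hence $P_t$ is strongly continuous on $L^1(m)$. Below, $\mathbf e$ denotes an independent exponential variable of mean one.

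\bigskip
{\bf Bounded rates:} Fix $n$. Let $\Lambda$ be the set of $\lambda\in L^\infty(m)^N$ with $0\le\lambda_i\le n$. It is convex, weak$^*$ compact and metrizable. For $\lambda\in\Lambda$, put $\beta=q_i+nN$ and consider the equation
\[
v_i(x)=\e_x\Big[\int_0^\zeta e^{-\beta t}\Big(h_i+\sum_{j\ne i}\lambda_j(g_{ij}-v_i)+n(g_{ii}-v_i)^++nNv_i\Big)(X_t)\,\ud t+e^{-\beta\zeta}g_{ii}(X_\zeta)\Big].
\]
The right-hand side is a contraction in the supremum norm, with constant $nN/\beta$. So there is a unique bounded solution.

Since $U^\beta(x,\cdot)\ll m$, each Picard iterate depends continuously on $\lambda$, for the topology of bounded pointwise convergence. The same is therefore true of $v_i$. The set of $\lambda'\in\Lambda$ such that
\[
\int\lambda_i'\,(g_{ii}-v_i)\,\ud m=n\int(g_{ii}-v_i)^+\,\ud m\qquad\text{for all }i
\]
is non-empty and convex, and as a function of $\lambda$ it has a closed graph. The Kakutani--Fan--Glicksberg theorem gives a fixed point $\lambda^n$. Choose a version with $\lambda^n_i=n$ on $\{v_i<g_{ii}\}$ and $\lambda_i^n=0$ on $\{v_i>g_{ii}\}\cup G$. Call $y$ \emph{active} for $i$ if $\lambda_i^n(y)>0$.

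For $s\ge0$, let $\tau^{n,s}_i$ be times, independent given $X$, which have rate zero before $s$ and rate $\lambda_i^n(X_t)$ afterwards. Define $H^i$ in the same way as $Z^{ii}$, but with $v_i$ in place of $g_{ii}$. The equation for $v_i$ shows that
\[
H^i_t+\int_0^t\Big(\sum_{j\ne i}\lambda^n_j(X_r)(Z^{ij}_r-H^i_r)+n(Z^{ii}_r-H^i_r)^+\Big)\ud r
\]
is a martingale.

Suppose that player $i$ uses a progressive rate $a_t\in[0,n]$, vanishing before $s$, while the others use $\tau_j^{n,s}$. Integration by parts shows that her expected payoff is
\[
\e_xH^i_s-\e_x\int_s^\infty e^{-\int_s^t(a_r+\sum_{j\ne i}\lambda_j^n(X_r))\ud r}\Big(n(Z^{ii}_t-H^i_t)^+-a_t(Z^{ii}_t-H^i_t)\Big)\ud t.
\]
Hence \emph{$\tau^{n,s}_i$ is optimal among all such rates}. For $s=0$ its expected payoff is $v_i(x)$.

\bigskip
{\bf Near ties are rare:} Put $\Delta=\min_{i\ne j}(g_{ij}-g_{ii})$ and $\Omega_r=\max_{i,j}\sup_{t\le r}|Z^{ij}_t-Z^{ij}_0|$. Let $y$ be active for $i$, so that $v_i(y)\le g_{ii}(y)$. If she waits until time $\delta$ and then stops at rate $n$, she receives at least
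\[
g_{ii}(y)+\Delta(y)\ind_{\{\min_{j\ne i}\tau_j^{n,0}\le\delta\}}-\Omega_{\delta+\mathbf e/n}.
\]
This has mean at most $v_i(y)$. Therefore
\begin{equation}\label{key}
\Delta(y)\,\p_y\Big(\min_{j\ne i}\tau_j^{n,0}\le\delta\Big)\le\e_y\Omega_{\delta+\mathbf e/n}.
\end{equation}
Let $K$ be a compact set disjoint from $G$, and let $\Gamma=\{X_r\in K\text{ for all }r\le t\}$. Apply (\ref{key}) at the time $\tau^{n,s}_i\wedge\tau^{n,s}_j$, when $X$ is at an active point for $i$ or $j$. For $i\neq j$ and all $s$ we obtain
\begin{equation}\label{tie}
\p_x\big(\Gamma,\ \tau^{n,s}_i\wedge\tau^{n,s}_j<t,\ |\tau^{n,s}_i-\tau^{n,s}_j|<\delta\big)\le\frac{e^{t\max_lq_l}}{\min_K\Delta}\ \e\,\varpi(\delta+\mathbf e/n).
\end{equation}

{\bf Compactness:} We use the following theorem of Meyer \cite{Me}; see also \cite[Chapter III]{BG}. Let $(V^\alpha)$ be a resolvent of positive kernels such that $U^\alpha\varphi-V^\alpha\varphi$ is $\alpha$-excessive for all bounded $\varphi\ge0$. Then there is a multiplicative functional $M$ with
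\[
V^\alpha\varphi(x)=\e_x\int_0^\infty e^{-\alpha t}M_t\varphi(X_t)\,\ud t.
\]
Moreover $M$ is \emph{exact}: for $t>0$, $M_{s,t}\to M_t$ in probability as $s\downarrow0$, under every $\p_x$.

The next lemma is related to the compactness theorems of \cite{BC,BDM}. Its first step is a classical argument of Mokobodzki.

\begin{lemma}\label{comp}
Let $M^n_t=\exp(-\int_0^t\kappa_n(X_r)\,\ud r)$, where each $\kappa_n\ge0$ is bounded. There are an exact multiplicative functional $M$, a Borel set $E_0$ of full $m$-measure, and a subsequence along which the following holds. For every $x\in E_0$, we have $M^n_t\to M_t$ weakly in $L^2(\p_x)$ at each $t>0$ at which $M$ is $\p_x$-almost surely continuous.
\end{lemma}

\begin{proof}
Let $u_n$ be uniformly bounded $\alpha$-excessive functions, converging weak$^*$ to $u$. Then
\[
\liminf_nu_n\ge\lim_n\beta U^{\alpha+\beta}u_n=\beta U^{\alpha+\beta}u.
\]
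Letting $\beta\to\infty$ gives $\liminf u_n\ge u$ almost everywhere. Since $m(u_n)\to m(u)$, it follows that $u_n\to u$ in $L^1(m)$.

Let $V_n^\alpha$ be the resolvent associated with $M^n$. Apply the above to $U^\alpha\varphi-V^\alpha_n\varphi$, for rational $\alpha$ and for $\varphi$ in a countable dense subset of $C_0^+(E)$. Along a subsequence, all the functions $V_n^\alpha\varphi$ converge on a Borel set $E_0$ of full measure. By the bound $V_n^\alpha\le U^\alpha$ and the resolvent equation, they converge on $E_0$ for all bounded $\varphi$ and all $\alpha>0$.

Denote the limit by $\widetilde V^\alpha\varphi$, and set it equal to zero off $E_0$. The resolvent equation passes to the limit, because $U^\alpha(x,\cdot)\ll m$. For $\varphi\ge0$, the function $U^\alpha\varphi-\widetilde V^\alpha\varphi$ is $\alpha$-supermedian. Write its excessive regularization as $U^\alpha\varphi-V^\alpha\varphi$.

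Then $V^\alpha\varphi=\lim_{\beta\to\infty}\beta U^{\alpha+\beta}\widetilde V^\alpha\varphi$, and this equals $\widetilde V^\alpha\varphi$ almost everywhere. So $(V^\alpha)$ satisfies the resolvent equation almost everywhere, and hence everywhere by fine continuity. Meyer's theorem provides $M$. After shrinking $E_0$ by a null set, we have $V^\alpha=\widetilde V^\alpha$ on $E_0$.

Fix $x\in E_0$. The quantities $V_n^{\alpha_1}(\varphi_1V_n^{\alpha_2}(\varphi_2\cdots V_n^{\alpha_l}\varphi_l))(x)$ converge to the same expressions with $V$ in place of $V_n$. They are the Laplace transforms of
\[
\e_x\big[\varphi_1(X_{t_1})\cdots\varphi_l(X_{t_l})M^n_{t_l}\big],\qquad t_1<\dots<t_l.
\]
Every weak limit point of $(M^n)$ in $L^2(\p_x\otimes e^{-t}\ud t)$ is adapted. By uniqueness of Laplace transforms and right-continuity of $X$, it must equal $M$. Monotonicity in $t$ completes the proof.
\end{proof}

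{\bf The limit profile:} Apply Lemma \ref{comp} to $\kappa_n=\sum_{i\in I}\lambda_i^n$ for every set $I$ of players, with a common subsequence and a common set $E_0$. This gives functionals $M^{I,n}$ and their limits $M^I$.

Fix an arbitrary $x\in E$. For almost every pair $s<t$, it is $\p_x$-almost surely true that $X_s\in E_0$ and that each $M^I_{s,\cdot}$ is continuous at $t$. By sampling times independently, we find a countable dense set $\mathbb T\subset(0,\infty)$ in which every pair has this property. The Markov property then gives
\[
\e_x[FM^{I,n}_{s,t}\,|\,\F_s]\to\e_x[FM^I_{s,t}\,|\,\F_s]\quad\text{in }L^1(\p_x),\qquad s<t\text{ in }\mathbb T.
\]
This holds first for $F=F_1(F_2\circ\theta_s)$ with bounded $F_2$ and bounded $\F_s$-measurable $F_1$, and then for all bounded $F$ by density.

By induction on $l$, the products $\prod_kM^{I_k,n}_{r_{k-1},r_k}$ converge weakly to $\prod_kM^{I_k}_{r_{k-1},r_k}$ whenever $s=r_0<r_1<\dots<r_l$ are in $\mathbb T$. These products are the conditional survival functions of the vector $\tau^{n,s}$. By exactness, $M^{I_1}_{s,r_1}\to M^{I_1}_{0,r_1}$ as $s\downarrow0$.

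Since $\F_\infty$ is countably generated up to null sets, we can choose $s_n\downarrow0$ in $\mathbb T$ so slowly that the conditional survival functions of $\tau^n:=\tau^{n,s_n}$ converge weakly to the right-hand side of (\ref{prof}) at all times in $\mathbb T$. By exactness, that expression is right-continuous in probability in $(r_1,\dots,r_l)$. Hence $\tau^n$ converges stably to a vector $\tau$ which satisfies (\ref{prof}). The functionals $M^I$ do not depend on $x$, so this is a public Markov profile.

The conditions on the times in (\ref{tie}) define an open set. So (\ref{tie}) and Lemma \ref{ald}(ii) give $\p_x(\Gamma,\ \tau_i=\tau_j<t)=0$. By quasi-left-continuity, $\{t<\zeta\}$ is almost surely a countable union of such events $\Gamma$. Therefore $\tau$ has no ties before $\zeta$.

\bigskip
{\bf Deviations:} Fix $i$, and let $\rho=\min_{j\ne i}\tau_j$. Let $\mathcal J^+(\sigma)$ be her expected payoff from $\sigma$ against $(\tau_j)_{j\ne i}$, when she is deemed not to have stopped on $\{\sigma=\rho\}$. By the rule for ties, this is at least her true expected payoff. By right-continuity, $\mathcal J^+$ is continuous along decreasing sequences of times.

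First let $\sigma$ be an $\mathbb F$-stopping time. For $n\ge k$, the time $(\sigma\vee s_n)+\mathbf e/k$ corresponds to a rate allowed in the $n$-th game. So it does no better than $\tau_i^n$ against $(\tau^n_j)_{j\ne i}$. The time $\sigma+\mathbf e/k$ has a conditional density, so it almost surely ties with no $\tau_j$ before $\zeta$. Applying Lemma \ref{ald}(iii) to both sides, and then letting $k\to\infty$, we get
\begin{equation}\label{eq}
\mathcal J^+(\sigma)\le\mathcal J_i(x;\tau).
\end{equation}

Now let $\sigma$ depend on the announcements too. By approximation from above, we may assume that it takes values in a finite grid together with $\infty$. By (\ref{prof}) and multiplicativity, on $\{\rho>t\}$ the conditional law of
\[
\big((X_{t+r})_{r\ge0},\ (\tau_j-t)_{j\ne i}\big),
\]
given $\F_t$ and the announcements up to time $t$, depends only on $X_t$. Backward induction along the grid therefore shows that the maximum of $\mathcal J^+$ over such times is attained by an $\mathbb F$-stopping time. So (\ref{eq}) holds for $\sigma$, and the profile is an equilibrium. \hfill$\square$

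\section{Proof of Theorem \ref{T3}}

By symmetry we may assume that $X$ satisfies (\ref{hit}). Then $X$ hits a set of points of positive Lebesgue measure with positive probability, so its resolvent is absolutely continuous \cite[Section II.5]{Be}. We may therefore use the equilibrium constructed in the previous section.

We shall prove that $M^{I\cup J}=M^IM^J$ on $[0,\zeta)$ for disjoint sets $I$ and $J$. Then the independent Markov strategies $M^{\{i\}}$ give the same conditional law to $(\tau_i\wedge\zeta)_i$, and so they form a Markov perfect equilibrium.

Write $\tau^n_I=\min_{i\in I}\tau_i^{n,0}$, and put
\[
u^I_\alpha(z)=\e_ze^{-\alpha\tau_I},\qquad D_I=\{z:\p_z(\tau_I=0)=1\}.
\]
The function $u^I_\alpha$ is $\alpha$-excessive. On $E_0$ it is the limit of $\e_ze^{-\alpha\tau^n_I}$. Off $D_I$ it decreases to zero as $\alpha\to\infty$, by the zero-one law.

\begin{lemma}\label{sep}
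For every compact set $K$ disjoint from $G$, we have $\sup_K\min(u^I_\alpha,u^J_\alpha)\to0$ as $\alpha\to\infty$. In particular, $D_I\cap D_J\subset G$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a compact neighbourhood $K'$ of $K$ which is disjoint from $G$. We have $\e_y\Omega_r\to0$ as $r\downarrow0$, uniformly on $K'$. So by (\ref{key}) there is $\delta'>0$ with the following property for all large $n$. If $y\in K'$ is active for a player in $I$, then $\p_y(\tau^n_J\le2\delta')\le\varepsilon$, and the same holds with $I$ and $J$ exchanged.

By (\ref{hit}), choose $r>0$ such that $K+[-r,r]\subset K'$ and such that from $y$ each point of $[y,y+2r]$ is hit by time $\delta'$ with probability at least $1/2$. For an active point $y$ as above, the strong Markov property gives
\begin{equation}\label{right}
\p_{y'}(\tau^n_J\le\delta')\le2\varepsilon\qquad\text{for all }y'\in[y,y+2r].
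\end{equation}
Choose $\delta\le\delta'$ such that $X$ stays within $r$ of its starting point up to time $\delta$ with probability at least $1-\varepsilon$.

Let $z\in K$. If $[z-r,z+r]$ contains no point active for $I\cup J$, then $\p_z(\tau_J^n\le\delta)\le\varepsilon$. Otherwise let $a$ be the infimum of these points. By symmetry, assume that $a$ is also the infimum of those which are active for $I$.

For $a'>a$, the bound (\ref{right}) holds for all $y'\in[a',z+r]$. Before $X$ enters this interval or leaves $[z-r,z+r]$, the time $\tau^n_J$ can occur only while $X\in[a,a')$. The probability of this by time $\delta$ tends to zero as $a'\downarrow a$, because the rates are bounded and $X$ spends no time at $a$. Hence $\p_z(\tau^n_J\le\delta)\le3\varepsilon$.

Letting $n\to\infty$ gives $\min(u^I_\alpha,u^J_\alpha)\le3\varepsilon+e^{-\alpha\delta}$ on $K\cap E_0$. By fine continuity the bound holds on the interior of $K$. Since $K$ may be enlarged, the lemma follows.
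\end{proof}

\begin{lemma}\label{jumps}
Almost surely, $M^I$ and $M^J$ have no common jump in $[0,\zeta)$, with the convention $M_{0-}=1$.
\end{lemma}

\begin{proof}
Time zero is covered by Lemma \ref{sep}. For positive times we may shift by a small $s\in\mathbb T$, and so assume that the starting point $x$ lies in $E_0$. The common jumps are exhausted by stopping times $T>0$ of two kinds.

Suppose first that $X$ jumps at $T$. The complement of $E_0$ has zero potential, and hence zero Lebesgue measure. By the compensation formula, $X_T\in E_0$ almost surely on $\{T<\infty\}$. By Lemma \ref{comp}, $\tau_I^n\to\tau_I$ stably. For every $\delta>0$, therefore,
\begin{align*}
\p_x(\tau_I=T<\infty,\ X_T\notin D_I)&\le\liminf_n\p_x(|\tau^n_I-T|<\delta,\ T<\infty,\ X_T\notin D_I)\\
&\le\sup_S\p_x(S<T\le S+\delta)+e\,\e_x\big[u^I_{1/\delta}(X_T);\ T<\infty,\ X_T\notin D_I\big].
\end{align*}
By Lemma \ref{ald}(i), the right-hand side tends to zero with $\delta$. So $M^I$ can jump at $T$ only if $X_T\in D_I$. A common jump then requires $X_T\in D_I\cap D_J\subset G$, so that $T\ge\zeta$.

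Suppose next that $X$ is continuous at $T$, so that $T$ is predictable. The martingale
\[
\int_0^t\alpha e^{-\alpha r}M^I_r\,\ud r+e^{-\alpha t}M^I_t\big(1-u^I_\alpha(X_t)\big)
\]
does not jump at $T$. Hence, on $\{M_T^I<M^I_{T-}\}$,
\[
\lim_{t\uparrow T}u^I_\alpha(X_t)\ge1-M^I_T/M^I_{T-}>0\qquad\text{for all integers }\alpha\ge1.
\]
The same holds for $J$. If $T<\zeta$, then $X$ stays in a compact set disjoint from $G$ up to time $T$. A common jump would therefore contradict Lemma \ref{sep}.
\end{proof}

Fix $t>0$ and a partition $0=r_0<\dots<r_l=t$. Let $A_k$, $B_k$ and $C_k$ be the values of $M^I$, $M^J$ and $M^{I\cup J}$ over the $k$-th cell, so that $A_k=M^I_{r_{k-1},r_k}$, and so on. We have
\[
C_k-A_kB_k=(1-A_k-B_k+C_k)-(1-A_k)(1-B_k).
\]
For numbers in $[0,1]$, telescoping gives
\[
\Big|\prod_kx_k-\prod_ky_k\Big|\le\sum_k|x_k-y_k|\prod_{j<k}(x_j\wedge y_j).
\]
Consequently,
\[
|M^{I\cup J}_t-M^I_tM^J_t|\le\sum_k|1-A_k-B_k+C_k|\prod_{j<k}C_j+\sum_k(1-A_k)(1-B_k)\prod_{j<k}A_jB_j.
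\]
By (\ref{prof}), the first sum is the conditional probability, given $\F_\infty$, that $\tau_I$ and $\tau_J$ fall in the same cell. The second sum is the corresponding probability for conditionally independent copies of these two times.

Let the mesh tend to zero. On $\{t<\zeta\}$, the first sum tends to zero because $\tau$ has no ties before $\zeta$, and the second tends to zero by Lemma \ref{jumps}. By right-continuity, $M^{I\cup J}=M^IM^J$ on $[0,\zeta)$. \hfill$\square$

\end{document}
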